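\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\D{\mathcal D}
\def\M{\mathcal M}
\def\Co{\mathcal C}
\def\fa{\mathfrak a}
\def\fh{\mathfrak h}
\def\ft{\mathfrak t}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cz}{Calder\'on-Zygmund}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Compact bilinear commutators: The optimal symbols]{Compact bilinear commutators:\\ The optimal classes of symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pairs of functions whose iterated commutators with bilinear \cz\ operators are compact on weighted Lebesgue spaces are characterized, both for one non-degenerate operator and all vector weights, and for one vector weight and all operators. Neither function needs to be in $CMO$, or even in $BMO$.
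\end{abstract}

\maketitle

\section{Introduction and statements of main results}

In \cite{BDMT}, B\'enyi, Dami\'an, Moen and Torres proved that the first order and the iterated commutators of a bilinear \cz\ operator are compact on weighted Lebesgue spaces when the symbols are in $CMO$, the target exponent $p$ exceeds $1$, and the vector weight is in $A_p\times A_p$. The unweighted result is due to B\'enyi and Torres \cite{BT}, and its linear model to Uchiyama \cite{U}. Extrapolation of compactness has since given access to all exponents and to the whole class ${\bf A_p}$; see Cao, Olivo and Yabuta \cite{COY}, and also \cite{HL,KL}. For the first order commutators of suitable operators, $CMO$ is also necessary, by a theorem of Chaffee, Chen, Han, Torres and Ward \cite{CCHTW}.

Which pairs of symbols make the iterated commutator compact? One symbol can compensate for the other, so the answer has to be a joint condition. Such conditions were introduced by Hyt\"onen, Li and Oikari \cite{HLO} for the boundedness of linear commutators. Wu refined them in \cite{W2}, and studied them for bilinear rough operators in \cite{W1}. These results concern unweighted boundedness, and each leaves a gap between the necessary and the sufficient condition. In the linear case, Li and Wu \cite{LW} showed that the answer can depend on the operator. In this article we obtain necessary and sufficient conditions for weighted bilinear compactness, with no a priori assumption on the symbols.

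By a bilinear \cz\ operator we mean a bilinear map $T$, bounded from $L^{r_1}\times L^{r_2}$ to $L^{r_1r_2/(r_1+r_2)}$ for some $1<r_1,r_2<\infty$, such that for $f,g\in L^\infty_c(\R^n)$
$$T(f,g)(x)=\iint K(x,y,z)f(y)g(z)\,dydz\quad\text{for a.e. }x\notin\supp f\cap\supp g.$$
With $\Delta=|x-y|+|x-z|$ and $h=|x-x'|+|y-y'|+|z-z'|\le\Delta/4$, the kernel is to satisfy
$$|K(x,y,z)|\lesssim\Delta^{-2n},\qquad |K(x,y,z)-K(x',y',z')|\le\theta(h/\Delta)\Delta^{-2n},$$
where $\theta$ is a modulus of continuity with $\int_0^1\theta(t)\,dt/t<\infty$. Following \cite{Li2}, we call $T$ \emph{non-degenerate} if for all $y\in\R^n$ and $t>0$ there is $x$ with $|x-y|\ge t$ and $|K(x,y,y)|\gtrsim t^{-2n}$. Each bilinear Riesz transform is an example.

Let ${\bf p}=(p_1,p_2)\in(1,\infty)^2$ and $1/p=1/p_1+1/p_2$, so that $p>1/2$. For ${\bf w}=(w_1,w_2)$ put
$$\nu=w_1^{p/p_1}w_2^{p/p_2},\qquad\sigma_j=w_j^{1-p_j'}.$$
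We have ${\bf w}\in{\bf A_p}$ when, for all cubes $Q$,
\begin{equation}\label{Ap}
|Q|^2\le\nu(Q)^{1/p}\sigma_1(Q)^{1/p_1'}\sigma_2(Q)^{1/p_2'}\lesssim|Q|^2;
\end{equation}
the first inequality is H\"older's. In that case $\nu,\sigma_1,\sigma_2\in A_\infty$. Moreover, $A_{p_1}\times A_{p_2}\subset{\bf A_p}$. For both facts see \cite{LOPTT}.

Let ${\bf b}=(b_1,b_2)$ be any pair of measurable complex functions on $\R^n$. A \emph{test function} is a bounded function vanishing outside a bounded set on which $b_1$ and $b_2$ are bounded. For test functions $f,g$ and $\al\in\N_0^2$, the commutator
$$[{\bf b},T]_\al(f,g)(x)=T\big((b_1-b_1(x))^{\al_1}f,\,(b_2-b_2(x))^{\al_2}g\big)(x)$$
is defined almost everywhere by expanding the powers. The first order commutators correspond to $\al=(1,0)$ and $(0,1)$, and the iterated commutator $[{\bf b},T]$ to $\al=(1,1)$. We call $[{\bf b},T]_\al$ \emph{$({\bf p},{\bf w})$-compact} if its values on the test functions in the unit balls of $L^{p_1}(w_1)$ and $L^{p_2}(w_2)$ form a precompact subset of $L^p(\nu)$. By density, it then extends to a compact bilinear operator between these spaces.

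Write $\av h_Q$ for the average of $h$ over $Q$, and set
$$\osc_r(b,Q)=\inf_{c\in\mathbb C}\av{|b-c|^r}_Q^{1/r},\qquad
\Omega_r(Q)=\osc_r(b_1,Q)^{\al_1}\osc_r(b_2,Q)^{\al_2}.$$
Here $0\cdot\infty=0$, and a factor with exponent $0$ equals $1$. The notation $Q\to\infty$ means that $\ell(Q)+\ell(Q)^{-1}+\dist(0,Q)\to\infty$, where $\ell(Q)$ is the side length. Our first result fixes the operator.

\begin{theorem}\label{allweights}
Let $T$ be a bilinear \cz\ operator, let $\al\ne(0,0)$, and let $b_1,b_2$ be measurable. Consider the following statements.
\begin{enumerate}[{\rm (i)}]
\item $\lim_{Q\to\infty}\Omega_r(Q)=0$ for every $0<r<\infty$.
\item $[{\bf b},T]_\al$ is $({\bf p},{\bf w})$-compact for all ${\bf p}\in(1,\infty)^2$ and all ${\bf w}\in{\bf A_p}$.
\item For some ${\bf p}$, it is $({\bf p},{\bf w})$-compact for all ${\bf w}\in A_{p_1}\times A_{p_2}$.
\item For all ${\bf p}$, it is $({\bf p},{\bf w})$-compact with ${\bf w}=(1,1)$.
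\end{enumerate}
Then {\rm (i)} implies {\rm (ii)}. If $T$ is non-degenerate, all four statements are equivalent.
\end{theorem}

For $\al=(1,0)$, condition (i) is Uchiyama's description of $b_1\in CMO$, and its sufficiency is known from \cite{COY}. For $\al=(1,1)$, it holds on $CMO\times BMO$ and on $BMO\times CMO$, and also for many pairs with neither entry in $BMO$; see Section \ref{closing}. Within $BMO$, one weight and one value of $r$ are enough.

\begin{theorem}\label{bmo}
Let $T$ be non-degenerate, $\al\neq(0,0)$, ${\bf b}\in BMO\times BMO$, ${\bf p}\in(1,\infty)^2$ and ${\bf w}\in{\bf A_p}$. Then $[{\bf b},T]_\al$ is $({\bf p},{\bf w})$-compact if and only if
$$\lim_{Q\to\infty}\osc_1(b_1,Q)^{\al_1}\osc_1(b_2,Q)^{\al_2}=0.$$
\end{theorem}

For one weight and arbitrary symbols there can be no criterion valid for each non-degenerate $T$. In Theorem \ref{riesz} we give a pair whose commutator is compact for one bilinear Riesz transform and unbounded for another. We can, however, determine the pairs for which the conclusion of \cite[Theorem 1.2]{BDMT} holds at a given weight, that is, for which $[{\bf b},T]$ is compact for every $T$. This requires some more notation.

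Let $\D$ be the usual dyadic cubes. The family $\{3Q:Q\in\D\}$ is the union of $3^n$ dyadic lattices; see \cite{LN}. We call $S$ \emph{$\Lambda$-sparse} if it lies in one of these lattices and $\sum_{Q\in S,\,Q\subset R}|Q|\le\Lambda|R|$ for all $R\in S$. Inclusions need not be strict. For $\rho\ge0$, let $S_\rho$ consist of the cubes of $S$ that meet $\{|x|\ge\rho\}$. A quantity $\Phi(S,\rho)\ge0$ is \emph{vanishing} if, for every $\Lambda$, with $S$ ranging over the finite $\Lambda$-sparse families,
\begin{equation}\label{vanish}
\sup_S\Phi(S,0)<\infty,\quad
\lim_{\delta\to0}\ \sup_{\diam(\bigcup S)\le\delta}\Phi(S,0)=0,\quad
\lim_{\rho\to\infty}\sup_S\Phi(S,\rho)=0.
\end{equation}

We consider three such quantities. The first is built from the positive operators
$$A_Q(f,g)(x)=1_Q(x)\,\av{|b_1-b_1(x)|^{\al_1}|f|}_Q\,\av{|b_2-b_2(x)|^{\al_2}|g|}_Q.$$
Let $\fa(S,\rho)$ be the norm of $1_{\{|x|\ge\rho\}}\sum_{Q\in S}A_Q$ from $L^{p_1}(w_1)\times L^{p_2}(w_2)$ to $L^p(\nu)$.

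The other two depend on the symbols only through their local oscillations. Put $\lambda=2^{-n-3}$ and
$$\omega_j(P)=\min\big\{t\ge0:\ |\{x\in P:|b_j(x)-c|>t\}|\le\lambda|P|\text{ for some }c\in\mathbb C\big\}.$$
Let $\gamma=(\gamma_0,\gamma_1,\gamma_2)$ be one of the triples
\begin{equation}\label{triples}
(1,\omega_1,\omega_2),\qquad(\omega_1,1,\omega_2),\qquad(\omega_2,\omega_1,1).
\end{equation}
For non-negative sequences $u,v$ on $S$, with all cubes taken from $S$, set
$$H^\gamma_P(u,v)=\gamma_0(P)\sum_{Q\supset P}\frac1{|Q|^2}\sum_{P_1,P_2\subset Q}\gamma_1(P_1)u_{P_1}\sigma_1(P_1)\,\gamma_2(P_2)v_{P_2}\sigma_2(P_2).$$
Let $\fh(S,\rho)$ be the least constant $\fh$ in the three discrete Hardy inequalities
$$\Big(\sum_{P\in S_\rho}H_P^\gamma(u,v)^p\nu(P)\Big)^{1/p}\le\fh\,\Big(\sum_{P\in S}u_P^{p_1}\sigma_1(P)\Big)^{1/p_1}\Big(\sum_{P\in S}v_P^{p_2}\sigma_2(P)\Big)^{1/p_2}.$$

In the range $p>1$ of \cite{BDMT}, the sequences can be eliminated. Put $p_0=p'$ and $\sigma_0=\nu$. Given a permutation $(i,j,k)$ of $(0,1,2)$, take the triple in \eqref{triples} that has the $1$ in position $k$. Let
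$$m_l(P)=\gamma_l(P)^{p_l'}\sigma_l(P),\qquad\mu_l(Q)=\sum_{P\subset Q}m_l(P)\qquad(l=0,1,2),$$
except that $m_0(P)=0$ for $P\notin S_\rho$. Let $\ft(S,\rho)$ be the least $\ft$ such that, for all six permutations and all $R\in S$,
\begin{equation}\label{testing}
\sum_{P\subset R}m_j(P)\bigg(\sum_{Q:\,P\subset Q\subset R}\frac{\mu_k(Q)\,\mu_i(Q)^{p_k'}\mu_j(Q)^{p_k'-1}}{|Q|^{2p_k'}}\bigg)^{p_i/p_k'}\le\ft^{p_i}\mu_i(R).
\end{equation}
For a single cube, $\ft(\{Q\},0)\approx\omega_1(Q)\omega_2(Q)$.

\begin{theorem}\label{oneweight}
Let $\al=(1,1)$, ${\bf p}\in(1,\infty)^2$, ${\bf w}\in{\bf A_p}$, and let $b_1,b_2$ be measurable. The following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $[{\bf b},T]$ is $({\bf p},{\bf w})$-compact for every bilinear \cz\ operator $T$.
\item $\fa$ is vanishing.
\item $\fh$ is vanishing.
\end{enumerate}
If $p>1$, they hold if and only if $\ft$ is vanishing. In {\rm (i)} it is enough to consider H\"older moduli of continuity $\theta$.
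\end{theorem}

The three theorems are proved in Section \ref{proof}. Section \ref{closing} contains examples and the result on Riesz transforms.

\section{Proofs of the theorems}\label{proof}

Approximation by smooth symbols is not available here, and we obtain compactness from sparse domination instead. The main step towards Theorem \ref{oneweight} is Lemma \ref{model}, which reverses this domination.

We abbreviate $\Co=[{\bf b},T]_\al$ and write $\av h_Q^\sigma$ for averages with respect to $\sigma\,dx$. Implicit constants may depend on $n,T,\al,{\bf p},{\bf w}$ and $\Lambda$. The quantities $\fa$ and $\fh$ make sense for infinite $S$ too, and by monotone convergence they are the suprema of their values on finite subfamilies.

Let $\sigma\in A_\infty$, let $S$ be sparse, and let $0<q<\infty$. We use the following facts.
\begin{itemize}
\item[(W1)] The weight $\sigma$ is doubling, and $\sigma(E)\gtrsim\sigma(Q)$ if $E\subset Q$ and $|E|\gtrsim|Q|$. For $t$ large, $\av{|h|^{1/t}}_Q^t\lesssim\av{|h|}^\sigma_Q\lesssim\av{|h|^t}_Q^{1/t}$.
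\item[(W2)] We have $\sum_{Q\in S,\,Q\subset R}\sigma(Q)\lesssim\sigma(R)$ and, for $0<s<q$,
$$\sum_{Q\in S}\big(\av{|h|^s}_Q^\sigma\big)^{q/s}\sigma(Q)\lesssim\int|h|^q\sigma.$$
\item[(W3)] If $h_Q$ vanishes outside $Q$ and $\av{|h_Q|^{2q}}_Q^\sigma\le a_Q^{2q}$, then
$$\int\Big|\sum_{Q\in S}h_Q\Big|^q\sigma\lesssim\sum_{Q\in S}a_Q^q\sigma(Q).$$
\item[(W4)] If each $Q\in S$ has a subset of measure $\gtrsim|Q|$ on which $|F|\ge a_Q\geq0$, then $\sum_{Q\in S}a_Q^q\sigma(Q)\lesssim\int|F|^q\sigma$.
\end{itemize}
The first two are standard properties of $A_\infty$ and the Carleson embedding theorem. For $q\le1$, (W3) follows from the $q$-triangle inequality. For $q>1$ it follows by duality from H\"older's inequality and (W2), since $(2q)'<q'$. For (W4), take $S$ finite and apply (W2) and (W1) to the maximal cubes with $a_Q>t$. This gives $\sum_{a_Q>t}\sigma(Q)\lesssim\sigma(\{|F|>t\})$, which we integrate against $t^{q-1}dt$.

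If $\mathcal K\subset L^p(\nu)$ is precompact and $|G_k\cap B|\to0$ for every ball $B$, then
\begin{equation}\label{uac}
\lim_{k\to\infty}\sup_{F\in\mathcal K}\|1_{G_k}F\|_{L^p(\nu)}=0.
\end{equation}
Indeed, this holds for a single $F$, and $\mathcal K$ is totally bounded.

Our first lemma is a version of the sparse bounds in \cite{LORR,KO}, and the proof follows Lerner \cite{L2}. Keeping the differences of the symbols inside the averages is in the spirit of \cite{H,W2}.

\begin{lemma}\label{sparse}
Let $R\in\D$ and let $f,g$ be test functions. There are $3^n$ families $S^l$ of subcubes of $3R$, each $(2\cdot3^n)$-sparse, such that
$$|\Co(f1_{3R},g1_{3R})|\lesssim\sum_l\sum_{Q\in S^l}A_Q(f,g)\quad\text{a.e. on }R.$$
\end{lemma}

\begin{proof}
The operator
$$\M_T(f,g)(x)=\sup_{Q\ni x}\|T(f,g)-T(f1_{3Q},g1_{3Q})\|_{L^\infty(Q)}$$
is dominated by the maximal truncation of $T$ plus the bilinear maximal function. Hence both $T$ and $\M_T$ map $L^1\times L^1$ to $L^{1/2,\infty}$; see \cite{DHL,Li1}.

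Choose $c_1$ minimizing $\int_{3R}|b_1-c|^{\al_1}|f|$ and put $f_i=(b_1-c_1)^if1_{3R}$ for $0\le i\le\al_1$. Define $c_2$ and $g_j$ in the same way. By minimality, for every $\zeta\in\mathbb C$,
\begin{equation}\label{centre}
|\zeta-c_1|^{\al_1-i}\int|f_i|\le\int_{3R}\big(|b_1-\zeta|+|b_1-c_1|\big)^{\al_1}|f|\lesssim\int_{3R}|b_1-\zeta|^{\al_1}|f|.
\end{equation}
Outside a set $B\subset R$ with $|B|\le2^{-n-2}|R|$, we have on $R$
$$|T(f_i,g_j)|+\M_T(f_i,g_j)\lesssim\av{|f_i|}_{3R}\av{|g_j|}_{3R}\quad\text{for all }i,j.$$
Let $P$ run over the maximal dyadic subcubes of $R$ with $|P\cap B|>2^{-n-1}|P|$. They cover almost all of $B$, their total measure is at most $|R|/2$, and each contains a point outside $B$. Expanding the commutator about $c_1,c_2$ and using \eqref{centre} with $\zeta=b_1(x)$, as well as its analogue for $g$, we get
$$\Big|1_R\,\Co(f1_{3R},g1_{3R})-\sum_P1_P\,\Co(f1_{3P},g1_{3P})\Big|\lesssim A_{3R}(f,g).$$
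Iterate on each $P$, and distribute the triples of the resulting cubes among the $3^n$ lattices.
\end{proof}

\begin{lemma}\label{criterion}
If $\fa$ is vanishing, then $\Co$ is $({\bf p},{\bf w})$-compact.
\end{lemma}

\begin{proof}
Apply Lemma \ref{sparse} to the $2^n$ dyadic cubes of side $2^m$ with a vertex at the origin, and let $m\to\infty$. By the first and third conditions in \eqref{vanish}, $\Co$ is bounded and $1_{\{|x|\ge\rho\}}\Co\to0$ in norm. So it suffices to show that $1_R\Co$ is compact for each unit cube $R\in\D$.

Let $R_k$ be the dyadic ancestor of $R$ of side $2^k$, and take $m$ large. For $x$ in a dyadic cube $Q\subset R$ of side $2^{-m}$, write
$$\Co(f,g)(x)=\Co(f1_{3Q},g1_{3Q})(x)+I_1(x)+I_2(x).$$
Here $I_1$ and $I_2$ are the integrals of
$$(b_1(y)-b_1(x))^{\al_1}(b_2(z)-b_2(x))^{\al_2}K(x,y,z)f(y)g(z)$$
over $(3R_m)^2\setminus(3Q)^2$ and over the complement of $(3R_m)^2$, respectively.

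Let $f,g$ have norm at most $1$. Lemma \ref{sparse}, the second condition in \eqref{vanish} and H\"older's inequality give numbers $\varepsilon_m\to0$ with
$$\sum_Q\|1_Q\Co(f1_{3Q},g1_{3Q})\|_{L^p(\nu)}^p\le\varepsilon_m\sum_Q\|f1_{3Q}\|^p_{L^{p_1}(w_1)}\|g1_{3Q}\|^p_{L^{p_2}(w_2)}\le3^n\varepsilon_m.$$
In $I_2$, replace the first argument of $K$ by the center of $R$. The error is at most a constant times
$$\theta(\sqrt n\,2^{-m})\sum_{k>m}A_{3R_k}(f,g).$$
Its norm tends to $0$, because the cubes $3R_k$ form at most $3^n$ families, each $2$-sparse. In $I_1$, partition each $Q$ into small cubes and replace the first argument of $K$ by the center of the small cube containing $x$. If the partition is fine enough, the error is at most $2^{-m}A_{3R_m}(f,g)$.

The sum of the two modified integrals takes its values in the span of finitely many functions $1_{Q'}b_1^ib_2^j$. It is a bounded operator, since $1_R\Co$ and the errors are bounded, and so it is compact. Thus $1_R\Co$ is a norm limit of compact operators.
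\end{proof}

\begin{lemma}\label{upper}
Let ${\bf w}\in{\bf A_p}$. For $r$ large, $\fa(S,\rho)\lesssim\sup_{Q\in S_\rho}\Omega_r(Q)$. This includes the case $\al=(0,0)$, in which $\Omega_r=1$.
\end{lemma}

\begin{proof}
Only the cubes of $S_\rho$ contribute, and $A_Q=0$ if $\Omega_r(Q)=0$. So consider $Q$ with $0<\Omega_r(Q)<\infty$. If $\al_j>0$, let $c_j$ attain $o_j=\osc_r(b_j,Q)$ and put $h_j=(1+|b_j-c_j|/o_j)^{\al_j}$. Otherwise put $h_j=1$. Then
$$|b_1(x)-b_1(y)|^{\al_1}|b_2(x)-b_2(z)|^{\al_2}\le\Omega_r(Q)\,h_1(x)h_2(x)h_1(y)h_2(z).$$
Fix $1<s<\min(p_1,p_2)$. For $r$ large, (W1) gives $\av{h_j^{s'}}_Q^{\sigma_j}\lesssim1$ and $\av{(h_1h_2)^{2p}}_Q^\nu\lesssim1$. With $u_Q=(\av{|f|^s}_Q^{\sigma_1})^{1/s}$ and $v_Q=(\av{|g|^s}_Q^{\sigma_2})^{1/s}$, we obtain
$$A_Q(f\sigma_1,g\sigma_2)\lesssim\Omega_r(Q)\,\frac{\sigma_1(Q)\sigma_2(Q)}{|Q|^2}\,u_Qv_Q\,h_1h_21_Q.$$
By (W3) and \eqref{Ap},
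$$\Big\|\sum_{Q\in S_\rho}A_Q(f\sigma_1,g\sigma_2)\Big\|_{L^p(\nu)}^p\lesssim\sup_{Q\in S_\rho}\Omega_r(Q)^p\sum_{Q\in S}\big(u_Q^{p_1}\sigma_1(Q)\big)^{\frac p{p_1}}\big(v_Q^{p_2}\sigma_2(Q)\big)^{\frac p{p_2}}.$$
Now use H\"older's inequality, (W2), and $\|h\sigma_j\|_{L^{p_j}(w_j)}=\|h\|_{L^{p_j}(\sigma_j)}$.
\end{proof}

For the converse we need a duality formula. If $a\in\N_0$, $1<q<\infty$ and $\sigma$ is a locally integrable weight, then
\begin{equation}\label{minimax}
\inf_c\Big(\int_Q|b_j-c|^{aq'}\sigma\Big)^{1/q'}=\sup_f\,\inf_c\int_Q|b_j-c|^af,
\end{equation}
where $f\ge0$ runs over the test functions in the unit ball of $L^q(\sigma^{1-q})$. To see this, first replace $Q$ by $Q\cap\{|b_1|+|b_2|\le N\}$. Then $c$ may be confined to a disc, and the last integral is convex in $c$ and linear in $f$, so the minimax theorem applies. Now let $N\to\infty$. If $a>0$ and the right side of \eqref{minimax} is finite, the minimizers on the left stay bounded, and Fatou's lemma gives the formula. The remaining cases are immediate.

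In the next proof, finitely many test functions are chosen to work for all output points at once. A similar device is used in \cite{W2}.

\begin{lemma}\label{lower}
If $T$ is non-degenerate, ${\bf w}\in{\bf A_p}$, and $\Co$ is $({\bf p},{\bf w})$-compact, then
$$\Theta(Q):=\prod_{j=1}^2\inf_c\big(\av{|b_j-c|^{\al_jp_j'}}_Q^{\sigma_j}\big)^{1/p_j'}\to0\quad\text{as }Q\to\infty.$$
\end{lemma}

\begin{proof}
Let $y_0$ be the center of $Q$, and let $x_0$ be given by non-degeneracy with $t=D\ell(Q)$. The size estimate forces $|x_0-y_0|\approx D\ell(Q)$. Put $K_0=K(x_0,y_0,y_0)$ and $\widetilde Q=Q+x_0-y_0$. We fix $D$, independently of $Q$, so large that
$$|K-K_0|\le\frac{|K_0|}{2(\al_1+1)(\al_2+1)}\quad\text{on }\widetilde Q\times Q\times Q.$$

Let $f,g\ge0$ be test functions of norm at most $1$ that vanish outside $Q$. By Auerbach's lemma and the Hahn-Banach theorem, there are functions $\xi_0,\dots,\xi_{\al_1}$, bounded by $1$, such that $\|F\|_{L^1}\le\sum_i|\int F\xi_i|$ for all $F$ in the span of $f,b_1f,\dots,b_1^{\al_1}f$. Choose $\eta_0,\dots,\eta_{\al_2}$ in the same way for $g$ and $b_2$. Writing $K=K_0+(K-K_0)$, we find for a.e. $x\in\widetilde Q$ that
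$$\sum_{i,j}|\Co(\xi_if,\eta_jg)(x)|\ge\frac{|K_0|}2\int|b_1-b_1(x)|^{\al_1}f\int|b_2-b_2(x)|^{\al_2}g.$$

Pick a cube $Q'\subset\widetilde Q$ of side $\ell(Q)/4$ at distance at least $\ell(Q)/4$ from the origin. Then $\nu(Q')\approx\nu(Q)$, and $|Q'\cap B|\to0$ for every ball $B$ as $Q\to\infty$. Since $|K_0|\approx|Q|^{-2}$, \eqref{uac} gives
$$\frac{\nu(Q)^{1/p}}{|Q|^2}\,\inf_c\int|b_1-c|^{\al_1}f\ \inf_c\int|b_2-c|^{\al_2}g\to0$$
uniformly in $f$ and $g$. The lemma follows from \eqref{minimax} and \eqref{Ap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allweights}]
Assume (i). If $Q\subset Q'$, then $\Omega_r(Q)\le(|Q'|/|Q|)^{|\al|/r}\Omega_r(Q')$. Comparison with one large cube therefore shows that $\sup_Q\Omega_r(Q)<\infty$. By Lemma \ref{upper}, $\fa$ is vanishing, and Lemma \ref{criterion} gives (ii). Clearly (ii) implies (iii) and (iv).

Let $T$ be non-degenerate. It is enough to prove (i) for $r>1$. If (iv) holds, apply Lemma \ref{lower} with $p_1'=p_2'=r$ and note that $\Omega_r\le\Theta$.

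Finally, suppose that $\Omega_r(Q_k)>\varepsilon>0$ for some $r>1$ and some $Q_k\to\infty$. For any given ${\bf p}$ we construct a weight for which compactness fails, so that (iii) is false. Take $w_j=1$ if $\al_j=0$. For the remaining indices, choose numbers $0<o_{j,k}<\osc_r(b_j,Q_k)$ with $\prod_jo_{j,k}^{\al_j}>\varepsilon$, and fix $j$. By \eqref{minimax} there are bounded functions $\psi_k\ge0$, vanishing outside $Q_k$, with
$$\av{\psi_k^{r'}}_{Q_k}\le1,\qquad\inf_c\av{|b_j-c|\psi_k}_{Q_k}\ge o_{j,k}.$$
Fix $1/r'<a<\delta<1$ and put $u_k=(M(\psi_k^{1/\delta}))^\delta\ge\psi_k$, where $M$ is the Hardy-Littlewood maximal operator. By the theorem of Coifman and Rochberg \cite{CR}, $Mu_k\lesssim u_k$ uniformly in $k$. The boundedness of $M$ on $L^{\delta r'}$, Kolmogorov's inequality and the trivial estimate away from $Q_l$ give
$$\av{u_l}_{Q_k}\lesssim\min\bigg\{\Big(\frac{|Q_l|}{|Q_k|}\Big)^{1/r'},\ \Big(\frac{|Q_l|}{|Q_k|}\Big)^{\delta},\ \Big(\frac{|Q_l|}{\dist(Q_k,Q_l)^n}\Big)^\delta\bigg\}.$$
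Thus $e_{kl}=(|Q_k|/|Q_l|)^a\av{u_l}_{Q_k}$ satisfies $e_{kk}\lesssim1$, and $e_{kl}+e_{lk}\to0$ as $l\to\infty$ for each $k$. After passing to a subsequence, the same for both $j$, we have $e_{kl}\le2^{-l}$ whenever $k\ne l$.

Set $\sigma_j=\sum_l|Q_l|^{-a}u_l$. Then $\av{\sigma_j}_{Q_k}\lesssim|Q_k|^{-a}$ and $M\sigma_j\lesssim\sigma_j$. Hence $\sigma_j\in A_1$ and $w_j=\sigma_j^{1-p_j}\in A_{p_j}$. Since $\sigma_j\ge|Q_k|^{-a}\psi_k$, we have $\inf_c\av{|b_j-c|}_{Q_k}^{\sigma_j}\gtrsim o_{j,k}$. Therefore $\Theta(Q_k)\gtrsim\varepsilon$, and by Lemma \ref{lower} the commutator is not $({\bf p},{\bf w})$-compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bmo}]
Let $0<s\le1<r$ and $b\in BMO$, and let $c$ attain $\osc_s(b,Q)$. Then $|c-\av b_Q|\lesssim\|b\|_{BMO}$, so $\av{|b-c|^{2r}}_Q^{1/(2r)}\lesssim\|b\|_{BMO}$ by the John-Nirenberg inequality. H\"older's inequality now gives $\vartheta=\vartheta(r,s)>0$ such that
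$$\Omega_r(Q)\lesssim_{{\bf b},r,s}\Omega_s(Q)^\vartheta.$$
If $\Omega_1(Q)\to0$, then condition (i) of Theorem \ref{allweights} holds and $\Co$ is compact. Conversely, if $\Co$ is compact, (W1) and Lemma \ref{lower} give $\Omega_s(Q)\lesssim\Theta(Q)\to0$ for small $s$. Hence $\Omega_1(Q)\le\Omega_2(Q)\to0$.
\end{proof}

We turn to Theorem \ref{oneweight}. From now on $\al=(1,1)$, and ${\bf w}\in{\bf A_p}$ is fixed. The stopping time in the next lemma is that of Lerner's local oscillation formula \cite{L1}, run for two functions at once.

\begin{lemma}\label{discrete}
Every finite $\Lambda$-sparse family $S$ is contained in a $(2\Lambda+2)$-sparse family $\widetilde S$ with the same union, such that $\fa(S,\rho)\lesssim\fh(\widetilde S,\rho)$ for all $\rho\ge0$.
\end{lemma}

\begin{proof}
Let $c_j(P)$ be a constant attaining $\omega_j(P)$. Let $B_P$ be the subset of $P$ on which $|b_j-c_j(P)|>\omega_j(P)$ for some $j$, so that $|B_P|\le2^{-n-2}|P|$. The children of $P$ are the maximal lattice cubes $P'\subsetneq P$ such that $P'\in S$ or $|P'\cap B_P|>2^{-n-1}|P'|$. Let $\widetilde S$ consist of the maximal cubes of $S$ and all their descendants. Then $S\subset\widetilde S$.

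The children of $P$ that are not in $S$ have total measure at most $|P|/2$. So the total measure $\Sigma$ of $R\in\widetilde S$ and its first $m$ generations of descendants satisfies $\Sigma\le|R|+\Lambda|R|+\Sigma/2$. This proves sparseness.

For a child $P'$ of $P$, maximality gives $|P'\cap B_P|\le|P'|/2$. Thus $P'$ has a point outside $B_P\cup B_{P'}$, and $|c_j(P)-c_j(P')|\le\omega_j(P)+\omega_j(P')$. Almost every point lies in finitely many cubes of $\widetilde S$, and lies outside $B_P$ for the smallest one. Telescoping, we find for $Q\in S$ that
$$|b_j-c_j(Q)|\le2\beta_j^Q\quad\text{a.e. on }Q,\qquad\beta_j^Q=\sum_{P\in\widetilde S,\,P\subset Q}\omega_j(P)1_P.$$

Let $f,g\ge0$ have norm $1$ in $L^{p_1}(\sigma_1)$ and $L^{p_2}(\sigma_2)$, and put $u_P=\av f_P^{\sigma_1}$, $v_P=\av g_P^{\sigma_2}$. By (W2), these sequences have norms $\lesssim1$ in the spaces appearing in the definition of $\fh$. Using $|b_j(x)-b_j(y)|\le2\beta_j^Q(x)+2\beta_j^Q(y)$, we bound $\sum_{Q\in S}A_Q(f\sigma_1,g\sigma_2)$ by four sums. Note that
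$$\int_Qf\sigma_1=u_Q\sigma_1(Q),\qquad\int_Q\beta_1^Qf\sigma_1=\sum_{P\in\widetilde S,\,P\subset Q}\omega_1(P)u_P\sigma_1(P),$$
and similarly for $g$. So the three sums in which at least one $\beta_j^Q$ is integrated are bounded by $\sum_{P\in\widetilde S}H_P^\gamma(u,v)1_P$, for the three choices of $\gamma$.

For the fourth sum, put $a_P=\sum_{Q\in S,\,Q\supset P}\av{f\sigma_1}_Q\av{g\sigma_2}_Q$. Then
\begin{equation}\label{fourth}
\sum_{Q\in S}\av{f\sigma_1}_Q\av{g\sigma_2}_Q\,\beta_1^Q\beta_2^Q\le\sum_{\substack{P,P'\in\widetilde S\\P\subset P'}}a_{P'}\big(\omega_1(P)\omega_2(P')+\omega_2(P)\omega_1(P')\big)1_P.
\end{equation}
By (W4) and the case $\al=(0,0)$ of Lemma \ref{upper}, $\sum_{P\in\widetilde S}a_P^p\nu(P)\lesssim1$. Hence the sequences
$$u'_P=\big(a_P^p\nu(P)/\sigma_1(P)\big)^{1/p_1},\qquad v'_P=\big(a_P^p\nu(P)/\sigma_2(P)\big)^{1/p_2}$$
also have norms $\lesssim1$. By \eqref{Ap}, $a_P\le|P|^{-2}u'_P\sigma_1(P)\,v'_P\sigma_2(P)$. So \eqref{fourth} is at most $\sum_\gamma\sum_PH_P^\gamma(u',v')1_P$.

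On $\{|x|\ge\rho\}$ only the cubes $P\in\widetilde S_\rho$ contribute to these bounds, and (W3) completes the proof.
\end{proof}

To reverse these estimates we use cutoffs made from Cantor functions. They are constant on large parts of many cubes, and this allows us to compute the commutator exactly.

\begin{lemma}\label{model}
There are $L,N,c_0>0$, depending only on $n$, with the following property. Let $S$ be finite and $\Lambda$-sparse, and let $\rho\ge0$. Then there are functions $\phi_Q$, $Q\in S_\rho$, with
\begin{equation}\label{bumps}
0\le\phi_Q\le1_{LQ},\qquad|\phi_Q(x)-\phi_Q(x')|\lesssim\big(|x-x'|/\ell(Q)\big)^{1/N},
\end{equation}
and test functions $f,g$ in the unit balls of $L^{p_1}(w_1)$ and $L^{p_2}(w_2)$, such that the operator $T_S$ with kernel $\sum_{Q\in S_\rho}|Q|^{-2}\phi_Q(x)\phi_Q(y)\phi_Q(z)$ satisfies
$$\|1_G\,[{\bf b},T_S](f,g)\|_{L^p(\nu)}\gtrsim\fh(S,\rho),\qquad G=\Big\{x\in\bigcup S:|x|\ge c_0\rho\Big\}.$$
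\end{lemma}

\begin{proof}
Fix $\gamma$ and sequences $u,v$ of norm $1$ that attain $\fh(S,\rho)$.

\emph{Step 1: the cutoffs.} Take $J$ with $2^J>3n$, and let $N=3J+1$. Choose, uniformly and independently, a residue $k_0$ modulo $N$ and an index $d\in\{1,\dots,2^J\}$. Independently of these and of each other, \emph{select} the cubes of $S_\rho$, each with a small probability $\eta$ to be fixed below.

The cubes in the lattice of $S$ have side lengths $3\cdot2^k$. Call such a cube, and each of its sides, \emph{special} if $k\equiv k_0$. Let $Q^*$ be the smallest special cube containing $Q$.

For a special interval $I$, let $I^d$ be the $d$-th of its $2^J$ equal parts. Of the $2^N$ equal subintervals of $I$, keep the first two that lie in $I^d$. Repeat this in each kept interval, and so on. Let $\kappa_I$ be the natural probability measure on the resulting Cantor set. It is carried by $I^d$, and an interval of length $t$ has measure $\lesssim(t/|I|)^{1/N}$. Its restriction to a special interval $I'\subset I$ is a multiple, possibly zero, of $\kappa_{I'}$.

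If $Q$ is not selected, put $\phi_Q=0$. If it is selected, write $Q^*=I_1\times\dots\times I_n$, let $I_l^-$ and $I_l^+$ be the left and right neighbors of $I_l$, and put
$$\phi_Q(x)=\prod_{l=1}^n\big(\kappa_{I_l^-}-\kappa_{I_l^+}\big)\big((-\infty,x_l]\big).$$
Then $1_{Q^*}\le\phi_Q\le1_{3Q^*}$, and \eqref{bumps} holds.

\emph{Step 2: good cubes.} For $P\in S$, let $D_P$ be the part of $P$ covered by the cubes $3Q^*$ with $Q$ selected and $\ell(Q^*)<\ell(P^*)$. Call $P$ \emph{good} if
\begin{enumerate}[{\rm (a)}]
\item for each side $I$ of $P^*$, the corresponding side of $P$ is disjoint from $I^d$;
\item $|D_P|\le\lambda|P|/4$.
\end{enumerate}
If $P$ is good, then \emph{every $\phi_Q$ is constant on $P\setminus D_P$}. Indeed, if $\ell(Q^*)<\ell(P^*)$, it vanishes there. Otherwise, (a) and the restriction property show that $\kappa_{I_l^\pm}$ gives no mass to the $l$-th side of $P$.

We claim that, for $Q\in S_\rho$ and any $P_0,P_1,P_2\in S$ contained in $Q$,
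\begin{equation}\label{prob}
\mathbb P(Q\text{ is selected and }P_0,P_1,P_2\text{ are good})\gtrsim1.
\end{equation}
The condition $\ell(P_i^*)\ge2^J\ell(P_i)$ excludes $J$ residues, so some $k_0$ satisfies it for all three cubes. For this $k_0$, each of their $3n$ sides excludes one value of $d$ in (a). Hence (a) holds for all three cubes for at least one pair $(k_0,d)$. We condition on such a pair.

A cube $Q'$ that can contribute to $D_{P_i}$ has $\ell(Q'^*)<\ell(P_i)$, and so it lies in $3P_i$. By sparseness,
$$\mathbb E|D_{P_i}|\le\eta\,3^n2^{Nn}\sum_{Q'\in S,\ Q'\subset3P_i}|Q'|\le\eta\,9^n2^{Nn}\Lambda|P_i|.$$
Fix $\eta$ so that this equals $\lambda|P_i|/16$. By Markov's inequality, (b) holds for all three cubes with probability at least $1/4$. This event involves only cubes smaller than $Q$, so it is independent of the selection of $Q$. This proves \eqref{prob}.

For $P\in S_\rho$, let $H'_P$ be the part of the sum $H_P=H_P^\gamma(u,v)$ in which $Q$ is selected and $P,P_1,P_2$ are good. Then $0\le H'_P\le H_P$ and $\mathbb EH'_P\gtrsim H_P$. Consequently $\mathbb E(H'_P)^p\gtrsim H_P^p$, whether $p\ge1$ or $p<1$. We fix an outcome for which
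\begin{equation}\label{retained}
\sum_{P\in S_\rho}(H'_P)^p\nu(P)\gtrsim\fh(S,\rho)^p.
\end{equation}

\emph{Step 3: the test functions.} For good $P$, choose $E_P\subset P\setminus D_P$ with $|P\setminus E_P|\le\lambda|P|/2$ on which $b_1,b_2,\sigma_1,\sigma_2$ are bounded. The minimality of $\omega_j(P)$ gives
\begin{equation}\label{large}
|\{x\in E_P:|b_j(x)-c|\ge\omega_j(P)\}|\ge\lambda|P|/2\quad\text{for every }c\in\mathbb C.
\end{equation}
If $\gamma_1=1$, put $f_P=\sigma_11_{E_P}$. If $\gamma_1=\omega_1$, let $c=\av{b_1}_{E_P}^{\sigma_1}$, choose a unimodular function $\xi$ with $(b_1-c)\xi=|b_1-c|$, and put
$$f_P=\big(\xi-\av\xi_{E_P}^{\sigma_1}\big)\sigma_11_{E_P}.$$
In the second case, \eqref{large} and (W1) give
$$\int f_P=0,\qquad\int b_1f_P=\int_{E_P}|b_1-c|\sigma_1\gtrsim\omega_1(P)\sigma_1(P).$$
Let $f=\sum_{P\text{ good}}u_Pf_P$. This is a test function with $|f|\le2\sigma_1\sum_Pu_P1_P$, so $\|f\|_{L^{p_1}(w_1)}\lesssim1$ by (W3).

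Since $\phi_Q$ is a non-negative constant on every $E_P$, we have for all $\zeta\in\mathbb C$
$$\int(b_1-\zeta)f\phi_Q=\begin{cases}X_Q&\text{if }\gamma_1=\omega_1,\\ X_Q'-\zeta X_Q&\text{if }\gamma_1=1.\end{cases}$$
Here $X_Q\ge0$ and $X_Q'\in\mathbb C$ do not depend on $\zeta$, and for selected $Q$
$$X_Q\gtrsim\sum_{P\subset Q,\ P\text{ good}}\gamma_1(P)u_P\sigma_1(P).$$
Define $g$ and $Y_Q$ in the same way from $\gamma_2,v,b_2,\sigma_2$.

Let $P\in S_\rho$ be good, and let $Z_P$ be the constant value of $\sum_Q|Q|^{-2}X_QY_Q\phi_Q$ on $E_P$. Then $\gamma_0(P)Z_P\gtrsim H'_P$. For the three triples in \eqref{triples}, the function $[{\bf b},T_S](f,g)$ equals on $E_P$, respectively,
$$Z_P,\qquad\text{const}-Z_Pb_1,\qquad\text{const}-Z_Pb_2.$$
By \eqref{large}, its modulus is at least $\gamma_0(P)Z_P$ on a subset of $P$ of measure at least $\lambda|P|/2$.

Finally, let $c_0\le1/2$. If $P\in S_\rho$ meets $\{|x|<c_0\rho\}$, then $\ell(P)\ge\rho/(2\sqrt n)$. So $|P\setminus G|\le\lambda|P|/4$ for all $P\in S_\rho$ when $c_0$ is small. After normalizing $f$ and $g$, the lemma follows from (W4) and \eqref{retained}.
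\end{proof}

The last lemma is a trilinear embedding theorem on a tree. We prove it by the method of parallel stopping cubes; see \cite{T,HHL} for closely related results.

\begin{lemma}\label{tree}
If $p>1$ and $S$ is finite and $\Lambda$-sparse, then $\fh(S,\rho)\approx\ft(S,\rho)$.
\end{lemma}

\begin{proof}
Fix the triple $\gamma$ that has the $1$ in position $k$. Regard $m_l$ as a measure on $S$, and put $\widehat Q=\{P\in S:P\subset Q\}$. Let $\av F_Q^l$ be the $m_l$-average of $F$ over $\widehat Q$, taken to be $0$ if $\mu_l(Q)=0$. The sets $\widehat Q$ are nested or disjoint, so the associated maximal operator $M_l$ is bounded on $\ell^q(m_l)$ for $q>1$.

By duality and the substitutions $u=\gamma_1^{p_1'-1}F_1$, $v=\gamma_2^{p_2'-1}F_2$, the best constant in the Hardy inequality for $\gamma$ is the norm of the form
$$\sum_{Q\in S}|Q|^{-2}\prod_{l=0}^2\mu_l(Q)\av{F_l}_Q^l\quad\text{on }\prod_{l=0}^2\ell^{p_l}(m_l).$$
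By (W2), $\mu_k(Q)\approx m_k(Q)$. Put $s=p_k'$, so that $1/s=1/p_i+1/p_j$. For $c_Q\ge0$, the functional $F\mapsto\sum_Qc_Q\mu_k(Q)\av F_Q^k$ has norm comparable to $(\sum_Qc_Q^s\mu_k(Q))^{1/s}$ on $\ell^{p_k}(m_k)$, because $F(Q)\lesssim\av F_Q^k\le M_kF(Q)$ when $F\ge0$ and $m_k(Q)>0$. So the norm of the form is comparable to the least $\mathfrak n$ such that, for $F_i,F_j\ge0$,
\begin{equation}\label{embed}
\sum_Q\tau_Q\big(\av{F_i}_Q^i\av{F_j}_Q^j\big)^s\le\mathfrak n^s\|F_i\|_{\ell^{p_i}(m_i)}^s\|F_j\|_{\ell^{p_j}(m_j)}^s,
\end{equation}
where $\tau_Q=\mu_k(Q)(\mu_i(Q)\mu_j(Q)/|Q|^2)^s$. On the other hand, $(p_i/s)'=p_j/s$, so by duality \eqref{testing} says that
\begin{equation}\label{dualtest}
\sum_{Q\subset R}\tau_Q\av V_Q^j\le\ft^s\mu_i(R)^{s/p_i}\|V\|_{\ell^{p_j/s}(m_j)}\quad\text{for all }V\ge0.
\end{equation}
Taking $F_i=1_{\widehat R}$ and $F_j=(M_jV)^{1/s}$ in \eqref{embed} gives \eqref{dualtest} with a constant $\lesssim\mathfrak n$ in place of $\ft$.

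Conversely, for $l=i,j$, let $\mathcal F_l$ be the principal cubes of $F_l$. These start with the maximal cubes of $S$, and continue with the maximal subcubes on which the average more than doubles. As usual,
$$\sum_{R\in\mathcal F_l}\big(\av{F_l}_R^l\big)^{p_l}\mu_l(R)\lesssim\|F_l\|_{\ell^{p_l}(m_l)}^{p_l}.$$
Let $\pi_lQ$ be the smallest cube of $\mathcal F_l$ containing $Q$. For $R\in\mathcal F_i$, put
$$V_R=\max\big\{(\av{F_j}_{R'}^j)^s1_{\widehat{R'}}:\ R'\in\mathcal F_j,\ \pi_iR'=R\big\}.$$
If $\pi_jQ\subset\pi_iQ=R$, then $\av{F_i}_Q^i\le2\av{F_i}_R^i$ and $(\av{F_j}_Q^j)^s\le2^s\av{V_R}_Q^j$. By \eqref{dualtest}, these cubes contribute to the left side of \eqref{embed} at most
$$4^s\ft^s\sum_{R\in\mathcal F_i}\Big(\big(\av{F_i}_R^i\big)^{p_i}\mu_i(R)\Big)^{s/p_i}\Big(\sum_{R'\in\mathcal F_j,\ \pi_iR'=R}\big(\av{F_j}_{R'}^j\big)^{p_j}\mu_j(R')\Big)^{s/p_j}.$$
H\"older's inequality bounds this by a constant times $\ft^s\|F_i\|^s\|F_j\|^s$. The cubes with $\pi_iQ\subset\pi_jQ$ are handled by the permutation $(j,i,k)$. Hence $\mathfrak n\lesssim\ft$.
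\end{proof}

\begin{proof}[Proof of Theorem \ref{oneweight}]
Lemmas \ref{discrete} and \ref{criterion} give (iii)$\Rightarrow$(ii)$\Rightarrow$(i), and Lemma \ref{tree} gives the statement about $\ft$. Suppose now that (iii) fails. Then there are $\Lambda$, $\varepsilon>0$, finite $\Lambda$-sparse families $S^k$ in a single lattice, and numbers $\rho_k$, such that $\fh_k=\fh(S^k,\rho_k)$ satisfies one of the following:
\begin{enumerate}[{\rm (1)}]
\item $\rho_k=0$ and $\fh_k\ge4^k$;
\item $\rho_k=0$, $\diam(\bigcup S^k)\to0$ and $\fh_k\ge\varepsilon$;
\item $\rho_k\to\infty$ and $\fh_k\ge\varepsilon$.
\end{enumerate}
Let $T_k,f_k,g_k,G_k$ be given by Lemma \ref{model}, and write $\mathcal Q_k=S^k_{\rho_k}$.

For any sparse family $\mathcal Q$ and any functions satisfying \eqref{bumps}, the kernel
$$\sum_{Q\in\mathcal Q}\pm|Q|^{-2}\phi_Q(x)\phi_Q(y)\phi_Q(z)$$
defines a bilinear \cz\ operator with $\theta(t)=Ct^{1/N}$, and its constants depend only on $n$ and the sparseness constant. Indeed, only cubes with $\ell(Q)\gtrsim\Delta$ contribute to the kernel estimates, and boundedly many of each size do so. The operator maps $L^3\times L^3$ to $L^{3/2}$, since by (W4) its trilinear form is bounded by a constant times
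$$\sum_{Q\in\mathcal Q}|Q|\inf_Q(Mf\,Mg\,Mh)\lesssim\int Mf\,Mg\,Mh.$$

In cases (2) and (3) we pass to a subsequence so that the $\mathcal Q_k$ are disjoint and their union is $(\Lambda+1)$-sparse. In case (2), it suffices that $\sum_{Q\in\mathcal Q_k}|Q|\le2^{-k}|R|$ for all cubes $R$ of the earlier families. In case (3), take $\rho_k$ so large that the cubes of the earlier families lie in $\{|x|<\rho_k/2\}$ and the sum of their measures is at most $(\rho_k/(2\sqrt n))^n$. Then a cube of $\mathcal Q_k$ contains no cube of a later family. If it contains a cube of an earlier family, its measure is at least $(\rho_k/(2\sqrt n))^n$.

Put $t_k=2^{-k}$ in case (1) and $t_k=1$ otherwise. For every sequence of signs $e=(e_k)$, the sum $T^e=\sum_ke_kt_kT_k$ is then a bilinear \cz\ operator with a H\"older modulus. Changing the sign $e_k$ changes $[{\bf b},T^e](f_k,g_k)$ by $\pm2t_k[{\bf b},T_k](f_k,g_k)$. So, for independent random signs,
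$$\|1_{G_k}[{\bf b},T^e](f_k,g_k)\|_{L^p(\nu)}\gtrsim t_k\fh_k$$
holds with probability at least $1/2$ for each $k$. Hence some $e$ satisfies it for infinitely many $k$. In case (1), $[{\bf b},T^e]$ is unbounded. In cases (2) and (3), it is not compact, by \eqref{uac}. Thus (i) fails.
\end{proof}

\section{Closing remarks}\label{closing}

1. Let $\al=(1,1)$. By the John-Nirenberg inequality, $\osc_r(b,Q)$ is bounded for $b\in BMO$ and tends to $0$ for $b\in CMO$. So condition (i) of Theorem \ref{allweights} holds when one symbol is in $CMO$ and the other is in $BMO$.

It also holds for the characteristic functions of two bounded measurable sets with disjoint boundaries, and for any two functions in $\bigcap_{r<\infty}L^r$ with disjoint compact supports. In both cases one of the two oscillations is zero on each small cube, and both tend to zero on large or distant cubes. In the second case neither function has to be in $BMO$.

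No single $r$ suffices in (i). Take $b_1\in L^r\setminus L^{r+1}$ and $0\ne b_2\in C_c^\infty$ with disjoint compact supports. Then $\Omega_r(Q)\to0$, while $\Omega_{r+1}(Q)=\infty$ for large cubes centered at the origin.

\smallskip

2. In Theorem \ref{oneweight} one cannot replace all operators by an arbitrary non-degenerate one, and the $BMO$ hypothesis of Theorem \ref{bmo} cannot be dropped. Let $n=2$, and let $\mathcal R_1,\mathcal R_2$ be the bilinear Riesz transforms \cite{GT} with principal value kernels
$$K_i(x,y,z)=\frac{x_i-y_i}{(|x-y|^2+|x-z|^2)^{5/2}}.$$
The next result is a bilinear counterpart of the phenomenon found in \cite{LW}, obtained from a different construction.

\begin{theorem}\label{riesz}
There is a pair ${\bf b}$ such that, from $L^2\times L^4$ to $L^{4/3}$, the commutator $[{\bf b},\mathcal R_1]$ is compact and $[{\bf b},\mathcal R_2]$ is unbounded.
\end{theorem}

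\begin{proof}
Take $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-2,2]$, and $\beta\in L^2(\R)$. Put
$$b_1(x)=\chi(x_1)\beta(x_2),\qquad b_2(x)=\min\{1,\max\{-x_2,0\}\}^{1/2}.$$
We claim that $\|[{\bf b},\mathcal R_1]\|\lesssim\|\beta\|_{L^2}$. For $\beta\in C_c^\infty$ the commutator is compact by Theorem \ref{allweights}, so the claim gives compactness for every $\beta\in L^2$.

Write $[{\bf b},\mathcal R_1](f,g)=U(b_1f,g)-b_1U(f,g)$, where $U$ has the kernel $(b_2(z)-b_2(x))K_1(x,y,z)$. This kernel is $O(\Delta^{-7/2})$. Let $F(s)=\|f(\cdot,s)\|_{L^2}$ and $G(s)=\|g(\cdot,s)\|_{L^4}$. The inequalities of Minkowski and H\"older give
$$\|U(f,g)(\cdot,x_2)\|_{L^{4/3}}\lesssim\iint\frac{F(x_2-s)G(x_2-t)}{(|s|+|t|)^{3/2}}\,dsdt\lesssim I_{3/8}F(x_2)\,I_{1/8}G(x_2).$$
The fractional integrals $I_{3/8}$ and $I_{1/8}$ map $L^2(\R)$ and $L^4(\R)$, respectively, to $L^8(\R)$. This proves the claimed bound for $b_1U(f,g)$.

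For the other term, put $\psi(u)=u(1+u^2)^{-5/2}$, $\psi_\varrho=\varrho^{-1}\psi(\cdot/\varrho)$ and $f_s=\chi f(\cdot,s)$. Integrating first in $y_1$, we get $U(b_1f,g)=\int\beta(s)U_s\,ds$, where
$$U_s(x)=\int_{\R^2}(b_2(z)-b_2(x))\,\varrho^{-3}(\psi_\varrho*f_s)(x_1)\,g(z)\,dz,$$
with $t=|x_2-s|$ and $\varrho^2=t^2+|x-z|^2$. We have $|b_2(z)-b_2(x)|\le\varrho^{1/2}$ and $\int\varrho^{-5/2}|g(z)|^2dz\lesssim t^{-1/2}M(|g|^2)(x)$. By the Cauchy-Schwarz inequality, $|U_s|\lesssim M(|g|^2)^{1/2}\Psi_s$, where
$$\Psi_s(x)^2=t^{-1/2}\int_t^\infty\varrho^{-3/2}|\psi_\varrho*f_s(x_1)|^2\,d\varrho.$$
Since $\psi$ is odd, $|\widehat\psi(\xi)|\lesssim\min(|\xi|,|\xi|^{-1})$. Plancherel's theorem then yields
$$\|\Psi_s\|_{L^2(\R^2)}^2=4\int_0^\infty\|\psi_\varrho*f_s\|_{L^2}^2\frac{d\varrho}\varrho\lesssim F(s)^2.$$
Thus $\|U_s\|_{L^{4/3}}\lesssim F(s)\|g\|_{L^4}$, and integration against $|\beta|$ proves the claim.

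Now let $\beta$ and $h$ vanish outside $(-1/2,0)$, with
$$\beta(-t)=t^{-1/2}\big(\log\tfrac1t\big)^{-5/8},\qquad h(-t)=t^{-1/4}\big(\log\tfrac1t\big)^{-1/2}\qquad(0<t<1/2).$$
Then $f(y)=1_{[-2,2]}(y_1)\beta(y_2)$ is in $L^2$, and $g(z)=1_{[-2,2]}(z_1)h(z_2)$ is in $L^4$. Let $x=(x_1,t)$ with $|x_1|<1$ and $0<t<1/4$. Both symbols vanish at $x$, and $K_2(x,y,z)>0$ for $y\in\supp f$. So, as $m\to\infty$, the value at $x$ of $[{\bf b},\mathcal R_2]$ on the test functions $f1_{\{y_2<-1/m\}}$ and $g1_{\{z_2<-1/m\}}$ increases to
$$\iint K_2(x,y,z)\,(b_1f)(y)\,(b_2g)(z)\,dydz.$$
Restrict the integral to $|y_1-x_1|<t$, $|z_1-x_1|<t$, $-t<y_2<0$ and $-t<z_2<-t/2$. It is at least a constant times
$$t^{-4}\cdot t\big(\log\tfrac1t\big)^{-1/4}\cdot t^{9/4}\big(\log\tfrac1t\big)^{-1/2}=\big(t\log\tfrac1t\big)^{-3/4},$$
which is not in $L^{4/3}$ near $t=0$. Hence $[{\bf b},\mathcal R_2]$ is unbounded.
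\end{proof}

3. Theorem \ref{oneweight} is proved only for $\al=(1,1)$, and for $p\le1$ its criterion is left in the form of the Hardy inequalities. The operators constructed in its proof have H\"older, but not Lipschitz, kernels. We do not decide here whether smooth kernels, or the full family of bilinear Riesz transforms, would suffice in statement (i) of that theorem.

\end{document}
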